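\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\renewcommand{\qedsymbol}{QED.}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{A Short Classification of the Connected Five-Vertex Ideal Whitehead Graphs in Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C.~Pfaff proved that exactly eighteen of the twenty-one connected, simplicial, five-vertex graphs are ideal Whitehead graphs of ageometric, fully irreducible elements of $Out(F_3)$. We give a short proof that can be checked in full by hand. Fifteen of the graphs come from one formula, which starts with a Hamiltonian path and contributes one factor for each chord. The other three are trees and have a formula each, except for the cases ruled out below. A single computation excludes periodic Nielsen paths in all of the examples. The three unachievable graphs are eliminated together by Nielsen reduction.
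\end{abstract}

\section{Introduction}

Masur and Smillie [MS93] determined which lists of singularities occur for pseudo-Anosov homeomorphisms. In $Out(F_r)$ the role of the pseudo-Anosovs is played by the fully irreducible outer automorphisms. The singularities of such a $\phi$ are recorded by its \emph{ideal Whitehead graph} $IW(\phi)$, introduced by Handel and Mosher [HM11]. On a surface the leaves around a singularity always form a polygon. For a free group many other graphs appear, and one would like to know which.

\subsection{The Question}

The following is a case of a question of Handel and Mosher.

\begin{qst}
Which connected, simplicial, five-vertex graphs occur as $IW(\phi)$ for an ageometric, fully irreducible $\phi\in Out(F_3)$?
\end{qst}

There are twenty-one candidates [CP84]. Four of them need names:
\begin{itemize}
\item the \emph{star} consists of four edges at one vertex;
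\item the \emph{cricket} is a triangle with two pendant edges at the same vertex;
\item the \emph{bull} is a triangle with two pendant edges at different vertices;
\item the \emph{chair} is the five-vertex tree with a vertex of valence three.
\end{itemize}

\begin{thm}[Pfaff]\label{T:Main}
A connected, simplicial, five-vertex graph is the ideal Whitehead graph of an ageometric, fully irreducible $\phi\in Out(F_3)$ if and only if it is not the star, the cricket, or the bull. Thus exactly eighteen of the twenty-one graphs occur.
\end{thm}

\subsection{Earlier Work}

The only earlier proof we know of is that of [Pfa12], reorganized in the series [PfaI, PfaII, PfaIII]. It decomposes a representative into folds of roses and attaches to each graph a diagram of lamination train track structures. The three exceptions are excluded by listing these structures and computing the diagrams. Each of the other eighteen graphs receives its own automorphism, which must be put through a search for Nielsen paths.

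We assume none of the lemmas of those papers, but we borrow several ideas. The reduction to Nielsen generators on a rose, and its encoding as a closed walk among finitely many states, are Pfaff's. Our frames are a coarser form of her structures, and our maps $\alpha_i,\beta_i$ are twists of the kind she calls construction compositions. Composing gate-preserving maps so that their Whitehead graphs add up, and removing Nielsen paths by a ``legalizing'' factor, is the method of Coulbois and Lustig [CL15a, CL15b]; see also [AKP19]. They use it to realize index lists, for which the Whitehead graphs need only be connected. Proposition \ref{P:FIC} is a version of the irreducibility criteria in [JL08, Pfa12, Kap14]. We prove it by a variant of the covering space argument of [BFH97, Proposition 2.4].

The simplification has three sources. Nearly all achievable graphs can be built along one Hamiltonian path, with an independent factor for each chord. One computation shows that all the resulting maps are legalizing. Finally, frames obey three rules that exclude the exceptions without any diagram being computed.

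\subsection{Outline of Document}

Section \ref{S:Prelim} fixes definitions. Section \ref{S:Decomp} decomposes representatives and introduces frames. Section \ref{S:FIC} proves the irreducibility criterion, and Section \ref{S:NP} supplies maps satisfying its main hypothesis. Section \ref{S:No} treats the unachievable graphs, using only Section \ref{S:Decomp}. Section \ref{S:Yes} treats the achievable ones, using only Sections \ref{S:FIC} and \ref{S:NP}.

\section{Preliminary Definitions}\label{S:Prelim}

\subsection{Train Tracks and Ideal Whitehead Graphs}

An outer automorphism is \emph{fully irreducible} if no positive power preserves the conjugacy class of a nontrivial proper free factor. Let $\Gamma$ be a finite connected graph without valence-one vertices. A \emph{train track map} $g:\Gamma\to\Gamma$ is a homotopy equivalence that takes vertices to vertices and whose iterates are locally injective on each edge [BH92]. As usual, train track representatives of a fully irreducible outer automorphism are taken to have no invariant forest. Their transition matrices are then \emph{primitive}, meaning that some power is positive. When the matrix is primitive we give $\Gamma$ the metric in which $g$ stretches each edge uniformly by the Perron--Frobenius eigenvalue $\lambda>1$.

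The map $g$ induces a map $Dg$ on \emph{directions}, the germs of edges at vertices. Two directions at a vertex lie in the same \emph{gate} if some iterate of $Dg$ identifies them. A \emph{turn} is a pair of distinct directions at a vertex. It is \emph{legal} if they lie in different gates, and \emph{taken} if some iterated image of an edge crosses it. Taken turns are legal, and $Dg$ sends them to taken turns. If the transition matrix is primitive, every edge occurs in the interior of an iterated edge image, so \emph{every direction belongs to a taken turn}.

A \emph{periodic Nielsen path} (PNP) is a nontrivial tight path $\rho$ with $g^k(\rho)\simeq\rho$ rel endpoints for some $k\geq1$. A fully irreducible $\phi$ is \emph{ageometric} if some power has a PNP-free train track representative $g$. In that case $IW(\phi)$ is the disjoint union of the graphs $SW(g;v)$ over the periodic vertices $v$ with at least three periodic directions [HM11]. Here $SW(g;v)$ has the periodic directions at $v$ as vertices and the taken turns between them as edges.

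Suppose that $g$ fixes $v$ and its periodic directions. Then each gate at $v$ contains exactly one fixed direction, to which a power of $Dg$ sends the whole gate. We may therefore regard $SW(g;v)$ as the graph on the gates at $v$ in which two gates are adjacent when a taken turn has a direction in each.

\subsection{Gate-Preserving Automorphisms}

Let $F_3=F(a,b,c)$, and write $A,B,C$ for the inverses of $a,b,c$. Fix a partition of the six letters into five classes, again called gates. A word \emph{begins in} the gate of its first letter. A two-letter subword $de$ \emph{crosses} the pair formed by the gates of $d^{-1}$ and $e$. A word is \emph{legal} if every pair it crosses consists of two different gates. Legal words are reduced.

\begin{df}
Let $\cM$ be the set of $f\in Aut(F_3)$ such that, for each of the six letters $e$, the word $f(e)$ is legal and begins in the gate of $e$. For $f\in\cM$, let $T(f)$ be the graph on the five gates whose edges are the pairs crossed by $f(a)$, $f(b)$, $f(c)$. We write $[i,j]$ for the edge joining $i$ and $j$.
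\end{df}

For $f\in\cM$, the junction in $f(d)f(e)$ crosses the same pair as $de$. Hence $f$ sends legal words to legal words without cancellation, $\cM$ is closed under composition, and
\begin{equation}\label{E:Union}
T(f_2f_1)=T(f_2)\cup T(f_1).
\end{equation}
Compositions are read from right to left.

\section{Decompositions and Frames}\label{S:Decomp}

\begin{lem}\label{L:Rose}
Let $\phi\in Out(F_3)$ be ageometric and fully irreducible, and suppose $IW(\phi)$ is a connected five-vertex graph $\cG$. Then, for some partition of the letters into five gates, there is an $f\in\cM$ with $T(f)\cong\cG$ and $|f(e)|\geq2$ for every letter $e$.
\end{lem}

\begin{proof}
Take a PNP-free representative $g:\Gamma\to\Gamma$ of a power of $\phi$. Passing to a further power, we have a fixed vertex $v$ with five gates, all fixed, and $SW(g;v)\cong\cG$. An \emph{excursion} is a legal edge path from $v$ to $v$ that does not meet $v$ in between. We claim that, up to inversion, there are three excursions, that they form a basis of $\pi_1(\Gamma,v)$, and that they cross only taken turns.

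The turn at a valence-two vertex is taken. So the claim is clear if all vertices other than $v$ have valence two. Otherwise, since $\sum_u(\mathrm{val}(u)-2)=4$, the vertex $v$ has valence five, one vertex $w$ has valence three, and the rest have valence two. All turns away from $w$ are then legal. The homotopy equivalence $g$ is not a homeomorphism, so it is not an immersion. Thus some turn $\{d_1,d_2\}$ at $w$ is illegal. If $d_0$ is the third direction at $w$, then $\{d_0,d_1\}$ and $\{d_0,d_2\}$ must both be taken.

Ignore the valence-two vertices, and let $E$ be the edge leaving $w$ in the direction $d_0$. If $E$ were a loop, a legal path arriving at $w$ from $v$ could only continue around $E$ forever. This is impossible, because high iterates of an edge visit $v$, then $w$, then $v$ again. So $E$ joins $w$ to $v$ and is a maximal tree. Every passage of a legal path through $w$ uses $E$. Hence the excursions are the three basis loops determined by this tree, and their inverses. This proves the claim.

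Name the excursions $a,b,c$. They cover $\Gamma$. Assign each letter to the gate at $v$ in which its excursion starts, and let $f$ be the automorphism of $\pi_1(\Gamma,v)$ induced by $g^k$. Cutting the legal loop $g^k(e)$ at its visits to $v$ spells a legal word that begins in the gate of $e$. So $f\in\cM$. The loop $g^k(e)$ crosses only taken turns, so $T(f)\subseteq SW(g;v)$. Conversely, a pair of gates at $v$ crossed by one iterate of an edge is crossed by all later iterates. For large $k$ we therefore have $T(f)=SW(g;v)$, and also $|f(e)|\geq2$ for all $e$.
\end{proof}

From now on a \emph{basis} is listed together with its inverses, so that it consists of six words.

\begin{lem}\label{L:Nielsen}
Let $f$ be as in Lemma \ref{L:Rose}. There are bases $\cB_0,\dots,\cB_n$ of legal words, with $\cB_0$ the set of letters and $\cB_n=f(\cB_0)$, such that:
\begin{itemize}
\item[(1)] $\cB_{j+1}$ is obtained from $\cB_j$ by replacing some $W^{\pm1}$ with $(UW)^{\pm1}$, where $U\in\cB_j$, $U\neq W^{\pm1}$, and the concatenation $UW$ is legal;
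\item[(2)] in each $\cB_j$, some word begins in each gate, and the two words beginning in the same gate are not inverse to each other.
\end{itemize}
\end{lem}

\begin{proof}
We apply Nielsen reduction [Nie24], starting from $f(\cB_0)$. Let $\cB$ be a basis of legal words in which some word begins in each gate. At most one pair of its words share a first letter.

Suppose no word of $\cB$ is a prefix of another. In a reduced product of members of $\cB$, only the maximal common prefix $P$ of that pair can cancel. A factor can lose letters at both ends only if it has the form $PVP^{-1}$, and then $V$ is nonempty. So every factor retains a letter. A product equal to a letter therefore has just one factor, and $\cB=\cB_0$.

Otherwise $\cB$ contains words $U$ and $UW$. These are the two words that begin in the same gate, and they are not mutually inverse, since their lengths differ. Replace $(UW)^{\pm1}$ with $W^{\pm1}$. The discarded words have the same first letters as $U$ and $W^{-1}$, so the new, shorter basis still has a word beginning in each gate.

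Repeating this gives (1), and gives (2) for $j>0$. As $f$ preserves gates, (2) for $j=0$ follows from (2) for $j=n$.
\end{proof}

Say that a word $W$ has \emph{type} $(i,j)$ if $W$ begins in the gate $i$ and $W^{-1}$ begins in the gate $j$. Concatenating words of types $(i,j)$ and $(k,l)$ gives a word of type $(i,l)$ whose junction crosses $[j,k]$. By (2), each $\cB_j$ consists of three words of types
\[
(h,t),\qquad(h,p),\qquad(y,z)
\]
and their inverses, where $h,t,p,y,z$ are the five gates. We call $h$ the \emph{hub}, $\{y,z\}$ the \emph{free pair}, and $(h;\{y,z\})$ the \emph{frame} of the basis.

In a step $W\mapsto UW$, the word $W$ must begin in the hub, as otherwise no word of the next basis would begin in its gate. Name the gates so that $W$ has type $(h,p)$. Since $UW$ is legal, $U$ does not have type $(t,h)$. Up to exchanging the names $y$ and $z$, two kinds of step remain.
\begin{description}
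\item[Stay.] $U$ has type $(h,t)$. The junction crosses $[h,t]$, and the frame does not change.
\item[Move.] $U$ has type $(z,y)$. The junction crosses $[h,y]$. The word $W$ is replaced by one of type $(z,p)$, so the new frame is $(z;\{h,t\})$.
\end{description}

The edges of $T(f)$ are exactly the pairs crossed at these junctions. Since $|f(e)|\geq2$ for all $e$, each of the three original words is replaced at some step. A stay does not replace the word belonging to the free pair, so there is at least one move. The bases $\cB_0$ and $\cB_n$ have the same frame. We may therefore repeat the sequence of frames periodically and list the frames between successive moves as $(h_i;L_i)$, $i\in\mathbb Z$. The descriptions of the two steps give the following rules.

\begin{lem}\label{L:Rules}
Identify $\cG$ with $T(f)$. Then:
\begin{itemize}
\item[(R1)] $h_i\notin L_i$, and $L_i=\{h_{i+1},y_i\}$ for some neighbor $y_i\neq h_{i+1}$ of $h_i$ in $\cG$;
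\item[(R2)] $h_{i-1}\in L_i$, and $L_{i-1}\cap L_i=\emptyset$;
\item[(R3)] every edge of $\cG$ joins some $h_i$ to a vertex other than $h_{i+1}$.
\end{itemize}
\end{lem}

\section{A Criterion for Full Irreducibility}\label{S:FIC}

In Sections \ref{S:FIC}, \ref{S:NP}, and \ref{S:Yes} the gates are $x=\{a,b\}$ and the four singletons, which we denote by $A,B,c,C$. A word is thus legal when it is reduced and contains neither $Ab$ nor $Ba$.

A \emph{fork} is a pair $(aX,bY)$ of infinite legal words. For $f\in\cM$, the words $f(aX)$ and $f(bY)$ are distinct, because $f$ acts bijectively on $\partial F_3$. Delete their maximal common prefix. If what remains begins in two different gates, we say that $f$ \emph{resolves} the fork. Otherwise what remains is, up to order, another fork, which we call the \emph{image} of the first. Following [CL15a], $f$ is \emph{legalizing} if it resolves every fork.

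A composition $f_2f_1$ resolves a fork whenever $f_1$ resolves it or $f_2$ resolves its image under $f_1$. In particular, $f_2f_1$ is legalizing if $f_1$ is.

\begin{prop}\label{P:FIC}
Suppose that $f\in\cM$ is legalizing, that its transition matrix is primitive, and that $T(f)$ is connected. Then $f$ represents an ageometric, fully irreducible $\phi\in Out(F_3)$ with $IW(\phi)\cong T(f)$.
\end{prop}

\begin{proof}
View $f$ as a map of the rose $R$. It preserves legal words, so it is a train track map. The words $f(a)$ and $f(b)$ have the same first letter, as otherwise no fork would be resolved. So the gates of this train track map are our five gates, each contains a fixed direction, and $SW(f)=\bigcup_kT(f^k)=T(f)$ by \eqref{E:Union}. It remains to show that $f$ has no PNP and that $\phi$ is fully irreducible.

\smallskip
\emph{Nielsen paths.} Let $\sigma$ be a tight path or circuit that is not legal, and cut it at its illegal turns into legal pieces. The tightening of $f(\sigma)$ is a concatenation of legal paths, one inside the image of each piece. If one of these paths is trivial, there are fewer junctions than before. If none is trivial, every junction has become legal, as one sees by prolonging the two adjacent pieces to a fork. In both cases the number of illegal turns decreases. So a PNP would have to be legal, which is impossible because $f$ stretches legal paths. We also see that every circuit becomes legal after iterating and tightening.

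\smallskip
\emph{Free factors.} Suppose a power of $\phi$ preserves the conjugacy class of a nontrivial proper free factor $H$. Replacing $f$ by that power, write $f(H)=wHw^{-1}$. Let $\hat R\to R$ be the cover corresponding to $H$. It is infinite and has finite core. Its vertices are the cosets $Hu$, and $f$ lifts to a map $\hat f$ that acts on them by the bijection $Hu\mapsto Hw^{-1}f(u)$. Consequently,
\begin{equation}\label{E:Lift}
\text{each lift of a path $f^k(e)$ is the $\hat f^k$-image of exactly one lift of $e$.}
\end{equation}
By the previous paragraph, $\hat R$ contains a legal circuit. Its $\hat f$-iterates are tight circuits, so they lie in the core. Their union $K$ is a finite, nonempty subgraph with $\hat f(K)\subseteq K$.

For unoriented edges $E,E'$ of $\hat R$, let $m(E,E')$ be the number of times $\hat f(E')$ crosses $E$. Pull back the positive left and right Perron--Frobenius eigenvectors of $f$ to functions $\ell$ and $\mu$ on the edges of $\hat R$. Then
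\[
\sum_E\ell(E)\,m(E,E')=\lambda\,\ell(E'),\qquad
\sum_{E'}m(E,E')\,\mu(E')=\lambda\,\mu(E),
\]
where the second equation uses \eqref{E:Lift}. Now sum $\ell(E)m(E,E')\mu(E')$ over the pairs with $E'\subseteq K$, and again over the pairs with $E\subseteq K$. Both sums equal $\lambda\sum_{E\subseteq K}\ell(E)\mu(E)$. Since $K$ is invariant, every nonzero term of the first sum occurs in the second. The second therefore has no further nonzero terms. In other words, no edge outside $K$ maps over an edge of $K$.

Thus each path $\hat f^k(E')$ has all or none of its edges in $K$. By \eqref{E:Lift}, the same is true of the two edges of any lift of a taken turn. The taken turns connect all six directions of $R$: they connect the five fixed directions because $T(f)$ is connected, and the sixth also belongs to a taken turn. So $K$ contains every edge at each of its vertices. Then $K=\hat R$, contradicting the finiteness of $K$.
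\end{proof}

\section{Nielsen Path Prevention}\label{S:NP}

We use the following maps. Generators that are not mentioned are fixed.
\[
\alpha_i:\ b\mapsto ac^ib,\qquad\qquad
\beta_i:\ a\mapsto bc^ia,\qquad\qquad
\delta_k:\ b\mapsto acb,\quad c\mapsto cba^kc.
\]
The $\alpha_i$ and $\beta_i$ are clearly automorphisms. The image of $\delta_k$ contains $a$, $cb$, and $a^kc$, so $\delta_k$ is surjective and hence an automorphism. All of these maps lie in $\cM$. Reading off two-letter subwords gives the graphs of the ten that we need.
\[
\begin{array}{c|l|l}
f&\text{images}&\text{edges of }T(f)\\ \hline
\alpha_{-1}&b\mapsto aCb&[A,C],\ [c,x]\\
\alpha_0&b\mapsto ab&[A,x]\\
\alpha_1&b\mapsto acb&[A,c],\ [C,x]\\
\alpha_2&b\mapsto accb&[A,c],\ [C,c],\ [C,x]\\ \hline
\beta_{-1}&a\mapsto bCa&[B,C],\ [c,x]\\
\beta_1&a\mapsto bca&[B,c],\ [C,x]\\
\beta_2&a\mapsto bcca&[B,c],\ [C,c],\ [C,x]\\ \hline
\delta_{-1}&b\mapsto acb,\ \ c\mapsto cbAc&[A,c],\ [C,x],\ [B,A],\ [c,x]\\
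\delta_0&b\mapsto acb,\ \ c\mapsto cbc&[A,c],\ [C,x],\ [B,c]\\
\delta_1&b\mapsto acb,\ \ c\mapsto cbac&[A,c],\ [C,x],\ [B,x]
\end{array}
\]

\begin{lem}\label{L:Legalizing}
The maps $\delta_k\beta_{-1}\alpha_1$ (for $k=-1,0,1$), $\delta_1\beta_1\alpha_1$, and $\beta_2\beta_1\alpha_1$ are legalizing.
\end{lem}

\begin{proof}
For $\epsilon=\pm1$, the map $\eta=\beta_\epsilon\alpha_1$ is
\[
a\mapsto bc^\epsilon a,\qquad b\mapsto bc^\epsilon a\,cb,\qquad c\mapsto c.
\]
Suppose $\eta$ does not resolve the fork $(aX,bY)$. Deleting the prefix $bc^\epsilon a$ from the two images leaves $\eta(X)$ and $cb\,\eta(Y)$. These must not separate into different gates. So $X$ begins with $c$ followed by $a$ or $b$, and $\eta(X)=cb\,c^\epsilon a\cdots$. Deleting $cb$ leaves $c^\epsilon a\cdots$ and $\eta(Y)$. For the same reason, $Y$ begins with $c^\epsilon$ followed by $a$ or $b$, and $\eta(Y)=c^\epsilon\,bc^\epsilon a\cdots$. The image of the fork therefore has the form
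\[
(aZ,\ bc^\epsilon a\cdots).
\]
We check that the last factor resolves every fork of this form.

If $\epsilon=1$, then $\beta_2$ sends the two words to $bc\,c\cdots$ and $bc\,b\cdots$, which separate into the gates $c$ and $x$.

The map $\delta_k$ sends the two words to $a\,\delta_k(Z)$ and $acb\,c^\epsilon\cdots$. This resolves the fork at once unless $Z$ begins with $c$, in which case the first image is $acb\,a^kc\cdots$. The words $a^kc$ and $c^\epsilon$ begin in different gates unless $(k,\epsilon)=(0,1)$, and that combination is not on our list.
\end{proof}

\section{Unachievable Graphs}\label{S:No}

\begin{prop}\label{P:No}
The star, the cricket, and the bull are not ideal Whitehead graphs of ageometric, fully irreducible elements of $Out(F_3)$.
\end{prop}

\begin{proof}
Suppose one of these graphs $\cG$ does occur, and take the periodic sequence of frames $(h_i;L_i)$ of Lemma \ref{L:Rules}. By a \emph{leaf} we mean a valence-one vertex of $\cG$.

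\smallskip
\emph{No hub is a leaf.} Suppose $h_0$ is a leaf $l$, with neighbor $m$. Then $y_0=m$, so the vertex $z=h_1$ differs from $m$ and is not adjacent to $l$. By (R2) we have $l\in L_1$. Since $l\neq y_1$, this gives $h_2=l$. Next $z\in L_2$ and $y_2=m$, so $h_3=z$. Continuing, the hubs alternate between $l$ and $z$. By (R3), every edge other than $[l,m]$ contains $z$. But in the star these three edges have only $m$ in common, and in the cricket and the bull they include a triangle. This is a contradiction.

Consecutive hubs are distinct, so the star is now excluded. For the cricket and the bull, all hubs lie in the triangle $\Delta$.

\smallskip
\emph{The frames are forced.} If $h_{i-1}=h_{i+1}$ for all $i$, the edge $[h_0,h_1]$ of $\Delta$ violates (R3). After shifting indices, we may thus assume that $h_{-1}\neq h_1$. Write $o=h_0$. By (R1) and (R2), $L_0=\{h_{-1},h_1\}=\Delta\setminus\{o\}$. Each of $L_{-1}$ and $L_1$ contains $o$ and is disjoint from $L_0$, so it consists of $o$ and a leaf. As leaves are not hubs, these leaves are $y_{-1}$ and $y_1$, and $h_2=o$. Hence both $h_{-1}$ and $h_1$ are adjacent to leaves. This excludes the cricket.

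So $\cG$ is the bull and $o$ is its vertex of valence two. Write $L_0=\{m_1,m_2\}$, and let $l_j$ be the leaf at $m_j$. The pair $L_2$ consists of a hub and a neighbor of $o$, and it omits $o$. So $L_2=L_0$. Repeating the argument, the frames alternate between
\[
(o;\{m_1,m_2\})\qquad\text{and}\qquad(m_j;\{o,l_j\}),\quad j\in\{1,2\}.
\]

\smallskip
\emph{One word is never replaced.} A basis with any of these frames contains a word of type $(m_1,m_2)$. After a move, the type of the replaced word no longer occurs, so no move replaces this word or its inverse. A stay replacing it would have hub $m_j$, and its junction would cross $[m_j,l_{3-j}]$, which is not an edge of the bull. So this word is never replaced. This contradicts $|f(e)|\geq2$ for all letters $e$.
\end{proof}

\section{Achievable Graphs}\label{S:Yes}

\begin{lem}\label{L:Graphs}
A connected, simplicial, five-vertex graph without a Hamiltonian path is the star, the chair, or the cricket.
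\end{lem}

\begin{proof}
A graph with no path on four vertices is the star. Otherwise let $v_1v_2v_3v_4$ be a path and let $u$ be the fifth vertex. It is adjacent to neither $v_1$ nor $v_4$, and not to both $v_2$ and $v_3$. Say its only neighbor is $v_2$. An edge $[v_1,v_3]$ or $[v_1,v_4]$ would give the Hamiltonian path $uv_2v_1v_3v_4$ or $uv_2v_3v_4v_1$, respectively. The only further edge possible is $[v_2,v_4]$. With it the graph is the cricket, and without it the chair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Proposition \ref{P:No} excludes the three exceptions. Let $\cG$ be any other connected, simplicial, five-vertex graph. We give an $f\in\cM$ with $T(f)\cong\cG$, computing $T(f)$ from \eqref{E:Union} and the table in Section \ref{S:NP}.

\smallskip
\emph{The two trees.} For the path, take $f=\delta_1\beta_1\alpha_1$. Its graph has vertices $A,c,B,x,C$ in that order. For the chair, take $f=\delta_0\beta_2\beta_1\alpha_1$. Its graph has edges $[A,c]$, $[B,c]$, $[C,c]$, $[C,x]$.

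\smallskip
\emph{The other sixteen graphs.} By Lemma \ref{L:Graphs}, $\cG$ has a Hamiltonian path $P$. Label its vertices in order by
\[
A,\ \ c,\ \ x,\ \ C,\ \ B,
\]
so that $P=T(\beta_{-1}\alpha_1)$. Since $\cG$ is neither the path nor the bull, it has a chord of $P$ other than $[c,C]$. Every such chord contains $A$ or $B$. Reversing $P$ if necessary, we may assume that some chord contains $B$. Assign a map to each of the six possible chords:
\[
\begin{array}{c|cccccc}
\text{chord}&[B,A]&[B,c]&[B,x]&[A,C]&[A,x]&[c,C]\\ \hline
\text{map}&\delta_{-1}&\delta_0&\delta_1&\alpha_{-1}&\alpha_0&\alpha_2
\end{array}
\]
The graph of each map consists of its chord and some edges of $P$. Let $\theta_1,\dots,\theta_s$ be the maps assigned to the chords present in $\cG$, ordered so that $\theta_1$ is one of the $\delta_k$. Then
\[
f=\theta_s\cdots\theta_1\,\beta_{-1}\alpha_1
\]
has $T(f)=\cG$.

\smallskip
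In every case the three rightmost factors of $f$ form one of the maps of Lemma \ref{L:Legalizing}, so $f$ is legalizing. The transition matrix of each factor is entrywise at least the identity, so the matrix of $f$ is entrywise at least that of each factor. Among the factors are some $\beta_i$ and some $\delta_k$. Therefore $f(a)$ involves $b$, $f(b)$ involves $a$ and $c$, and $f(c)$ involves $b$. The matrix of $f$ is thus irreducible with positive diagonal, hence primitive. By Proposition \ref{P:FIC}, $f$ represents an ageometric, fully irreducible $\phi\in Out(F_3)$ with $IW(\phi)\cong\cG$.
\end{proof}

\section*{References}
\begin{description}
\item[{[AKP19]}] Y. Algom-Kfir, I. Kapovich, C. Pfaff, \emph{Stable strata of geodesics in outer space}, Int. Math. Res. Not. (2019), no. 14, 4549--4578.
\item[{[BFH97]}] M. Bestvina, M. Feighn, M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.
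\item[{[BH92]}] M. Bestvina, M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.
\item[{[CL15a]}] T. Coulbois, M. Lustig, \emph{Long turns, INP's and indices for free group automorphisms}, Illinois J. Math. 59 (2015), 1087--1109.
\item[{[CL15b]}] T. Coulbois, M. Lustig, \emph{Index realization for automorphisms of free groups}, Illinois J. Math. 59 (2015), 1111--1128.
\item[{[CP84]}] D. Cvetkovi\'c, M. Petri\'c, \emph{A table of connected graphs on six vertices}, Discrete Math. 50 (1984), 37--49.
\item[{[HM11]}] M. Handel, L. Mosher, \emph{Axes in outer space}, Mem. Amer. Math. Soc. 213 (2011), no. 1004.
\item[{[JL08]}] A. J\"ager, M. Lustig, \emph{Free group automorphisms with many fixed points at infinity}, Geom. Topol. Monogr. 14 (2008), 321--333.
\item[{[Kap14]}] I. Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. Lond. Math. Soc. 46 (2014); arXiv:1209.3732.
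\item[{[MS93]}] H. Masur, J. Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993), 289--307.
\item[{[Nie24]}] J. Nielsen, \emph{Die Isomorphismengruppe der freien Gruppen}, Math. Ann. 91 (1924), 169--209.
\item[{[Pfa12]}] C. Pfaff, \emph{Constructing and classifying fully irreducible outer automorphisms of free groups}, arXiv:1205.5320.
\item[{[PfaI]}] C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ I: Some unachieved graphs}, New York J. Math. 21 (2015), 417--463.
\item[{[PfaII]}] C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ II: The complete graph in each rank}, arXiv:1301.6645.
\item[{[PfaIII]}] C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ III: Achieved graphs in rank 3}, arXiv:1301.7080.
\end{description}

\end{document}

**Correction to the abstract.** Its third and fourth sentences miscount the cases and should read: "Sixteen of the graphs come from one formula, which starts with a Hamiltonian path and contributes one factor for each chord. The other two are trees and have a formula each." Section 7 has the correct count.
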